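# Quantum Geometry in a Magnetic Field: Stable Townes Solitons at the Band Edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a two-dimensional Kerr medium, the stability of wide lattice solitons depends on the slope of their power–energy curve at the band edge. Sadri and Rechtsman found that for shallow, isotropic, scalar lattices this slope is a positive multiple of the quantum metric, so that the solitons are unstable. Here we derive the exact slope for lattices of any depth and anisotropy, including magnetic ones, and prove that its sign decides whether the solitons are local energy minimizers. Without time-reversal symmetry, the quantum metric contributes a stabilizing term. In an arbitrarily shallow square lattice with one flux quantum per cell, this term dominates, and arbitrarily wide Townes solitons are orbitally stable. For a sinusoidal vector potential, the slope is exactly quadratic in the mass-weighted metric and changes sign at an explicit field strength.

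*Introduction.* The quantum metric measures how fast a Bloch state changes with momentum. It is best known for its role in flat-band superfluidity [1], but it also affects nonlinear waves in dispersive bands. The Townes soliton [2] is a sensitive probe of this effect. Its power $\mathcal P$ does not depend on its energy $E$, so the Vakhitov–Kolokolov stability condition $d\mathcal P/dE<0$ [3] is decided by small corrections.

Ilan and Weinstein [4] constructed band-edge solitons for symmetric scalar potentials, expressed the slope through cell problems, and conjectured that it is always positive. Shi *et al.* [5] found the unstable sign numerically at the band edges they examined. Sadri and Rechtsman [6] showed that in shallow isotropic lattices both the slope and the quartic dispersion are proportional to the quantum metric. All three works assume time-reversal symmetry and point to instability.

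Other mechanisms do stabilize two-dimensional solitons. They include quartic dispersion of the appropriate sign [7], spin–orbit coupling [8], and gauge fields that already localize the linear modes [9]. Gap solitons in Hofstadter bands have also been studied numerically [10].

Here, we remove the shallowness, isotropy, and time-reversal assumptions of Ref. [6]. We obtain the slope in closed form, with a controlled remainder, and prove the corresponding stability criterion. We then show that a magnetic field can reverse the conclusion of Ref. [6], even in the shallow limit. In our main example the quartic dispersion is destabilizing, and the solitons are stable because of the quantum metric.

*The Exact Band-Edge Slope.* We study solutions in the plane of

$$
H\psi-E\psi-|\psi|^2\psi=0,\qquad H=\tfrac12(-i\nabla-\mathbf A)^2+V. \tag{1}
$$

The potential $V$ and the field $B=\nabla\times\mathbf A$ are smooth and periodic. The flux through a cell $D$ is a multiple of $2\pi$, possibly zero. The magnetic Bloch states $e^{i\mathbf q\cdot\mathbf x}u_{\nu,\mathbf q}$ have energies $E_\nu(\mathbf q)$ and are normalized by $\langle|u_{\nu,\mathbf q}|^2\rangle=1$, where $\langle\cdot\rangle$ is the cell average. We make one assumption.

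**(A)** The lowest band attains its minimum at a single momentum, is simple there, and has a positive definite Hessian $m^{-1}$.

By adding constants to $\mathbf A$ and $V$, we place the minimum at $\mathbf q=0$ with $E_0(0)=0$. We write $\mathbf q=m^{1/2}\mathbf p$, so that $E_0=\frac12|\mathbf p|^2+\cdots$.

For $E<0$, a *ground state* is a solution of Eq. (1) that minimizes $\langle\psi|H-E|\psi\rangle/\|\psi\|_4^2$. Such states exist (see Ref. [11] and Section 1 of the Supplemental Material). Their power is $\mathcal P=\|\psi\|_2^2$.

Let $R$ be the Townes profile, the positive radial decaying solution of $\Delta R-R+R^3=0$, and set

$$
N=\int R^2,\qquad J=\frac1N\int R^6 .
$$

Section 4 proves $5<J\le8$, and all our sign statements rest on these bounds. The value $J\approx6.07$, inferred below from Ref. [6], serves only for illustration.

The lattice enters through the Bloch density $\rho=|u_{0,\mathbf q}|^2$ and the quantities

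$$
I=\langle\rho^2\rangle,\qquad \Gamma=\langle|\nabla_{\mathbf p}\rho|^2\rangle,\qquad K=\sum_{\nu>0}\frac{|\langle\bar u_{\nu,0}\,\rho\,u_{0,0}\rangle|^2}{E_\nu(0)} . \tag{2}
$$

These and all their derivatives are evaluated at $\mathbf p=0$. Let $T_{ijk}$ be the third $\mathbf p$-derivatives of $E_0$, and $I_i$ the first $\mathbf p$-derivatives of $I$. With $L_-=1-\Delta-R^2\ge0$, define

$$
w=\tfrac13T_{ijk}\partial_i\partial_j\partial_kR+\frac{I_i}{I}R^2\partial_iR,\qquad Y=\frac1N\int w\,L_-^{-1}w\ \ge 0 . \tag{3}
$$

The inverse exists because $w$ is odd and $\ker L_-$ is spanned by $R$. Time-reversal or inversion symmetry gives $Y=0$.

**Theorem 1.** *Assume (A), and let $E=-h^2/2\to0$. Every ground state equals $h(2I)^{-1/2}e^{i\theta}u_{0,0}(\mathbf x)R\big(hm^{1/2}(\mathbf x-\mathbf x_0)\big)$, for some $\theta$ and $\mathbf x_0$, up to $O(h)$ in $L^2$. Its power is*

$$
\mathcal P=\mathcal P_e\left[1+sE+O(|E|^{3/2})\right],\qquad \mathcal P_e=\frac{N}{2I\sqrt{\det m}}, \tag{4}
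$$

*where*

$$
\boxed{\,s=-\frac{J-3}{8}\,\Delta_{\mathbf p}^2E_0+\frac{J-2}{6I}\left(3\Delta_{\mathbf p}I-8\Gamma\right)+\frac{2JK}{I^2}+4Y\,} \tag{5}
$$

The four terms come from quartic dispersion, the momentum dependence of the Bloch state, virtual excitation of higher bands, and effects odd in momentum.

The term in $\Gamma$ is never positive, and it has a geometric meaning. The quantum metric $g$ is the sum of an amplitude part $\langle\partial_i|u|\,\partial_j|u|\rangle$ and a phase part [12]. The quantity $\Gamma=4\langle\rho\,|\nabla_{\mathbf p}|u||^2\rangle$ is the trace of the amplitude part, weighted by the density. Time reversal makes $\rho$ even in $\mathbf p$ and forces $\Gamma=0$, so this term could not appear in Refs. [4–6].

The dynamics $i\partial_tv=Hv-|v|^2v$ conserves the power and the energy $\mathcal H(v)=\frac12\langle v|H|v\rangle-\frac14\|v\|_4^4$. We measure distances in the energy space $\mathcal X$, with $\|v\|_{\mathcal X}^2=\langle v|H+1|v\rangle$.

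**Theorem 2.** *Assume (A).*

*(i) Let $s<0$. For every $P>\mathcal P_e$ close enough to $\mathcal P_e$, there is a nonempty set $\mathcal G_P$ of ground states with power $P$ and $E\sim(P-\mathcal P_e)/(s\mathcal P_e)$. They are local minimizers of $\mathcal H$ at fixed power. The set is orbitally stable: solutions that start close enough to $\mathcal G_P$ are global and stay within any prescribed distance of it.*

*(ii) Let $s>0$. For small $|E|$, no ground state $\psi$ is a local minimizer of $\mathcal H$ at fixed power, and each orbit $\{e^{i\theta}\psi\}$ is unstable.*

The proofs are in Sections 1 and 2. The states in (i) have width of order $(P-\mathcal P_e)^{-1/2}$, so they can cover arbitrarily many cells.

*Shallow Lattices and the Reversal of the Slope.* We evaluate Eq. (5) in three settings, with details in Section 3.

First, let the flux vanish, and let $V$ and $\mathbf A$ be of order $\epsilon$, with $\mathbf A$ periodic and divergence free. To second order, $\operatorname{tr}g=g_V+g_A$, where the sums below run over nonzero reciprocal vectors:

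$$
g_V=16\sum_{\mathbf G}\frac{|V_{\mathbf G}|^2}{G^6},\qquad g_A=4\sum_{\mathbf G}\frac{|\mathbf A_{\mathbf G}|^2}{G^4}.
$$

Without any isotropy assumption, we find

$$
\Delta_{\mathbf p}^2E_0=-48g_V-16g_A+O(\epsilon^3),\qquad s=(18J-34)\,g_V+\tfrac23(J-5)\,g_A+O(\epsilon^3). \tag{6}
$$

Both coefficients in $s$ are positive, so the instability persists in weak fields with zero flux.

For $\mathbf A=0$ and $g_{ij}=g_0\delta_{ij}$, Eq. (6) gives $s=(36J-68)g_0$. This corrects the constant of Ref. [6], whose second-order envelope equation lacks the interband term $K$. Omitting that term gives $28J-68$, and the value $102.09$ reported there then corresponds to $J\approx6.07$. The full constant is about $151$.

Second, take a uniform field $B=\ell^{-2}$ and the square lattice

$$
V=-V_0\left[\cos(2\pi x/a)+\cos(2\pi y/a)\right],\qquad a^2=2\pi\ell^2,
$$

which has one flux quantum per cell. For small $V_0>0$, assumption (A) holds with $m\simeq e^{\pi/2}/(V_0a^2)$. The metric does not vanish with the potential. It tends to the Landau-level value $\operatorname{tr}g=\ell^2$, and $\Gamma/I\simeq m\operatorname{tr}g$. As $V_0\to0$,

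$$
s=m\left[\frac{J-3}{4}\,a^2-\frac43(J-2)\operatorname{tr}g\right]+O(1)=m\ell^2\left[\frac\pi2(J-3)-\frac43(J-2)\right]+O(1). \tag{7}
$$

The first term is the quartic dispersion, which is destabilizing. The second is proportional to the quantum metric, with the sign opposite to that in Ref. [6].

The last bracket increases with $J$, so it is at most $5\pi/2-8<0$. Its approximate value is $-0.6$. Hence **every sufficiently shallow lattice in this family supports arbitrarily wide, orbitally stable Townes solitons.**

Third, consider $H=-\frac12\nabla^2+iA_0\cos(bx)\,\partial_y$, introduced in Ref. [6] as an example saturating the mass–metric bound. Assumption (A) holds for $2A_0^2<b^2$, with $m_{yy}=(1-2A_0^2/b^2)^{-1}$. Set $\gamma=\operatorname{tr}(mg)=(m_{yy}-1)/b^2$. Throughout this range, we find exactly

$$
s=\tfrac23(J-5)\,\gamma-\tfrac{21}{16}(J-3)\,b^2\gamma^2 . \tag{8}
$$

The slope is positive in weak fields and negative precisely when

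$$
m_{yy}>1+\frac{32\,(J-5)}{63\,(J-3)}\approx1.18 . \tag{9}
$$

Thus a modest periodic field stabilizes band-edge solitons even without net flux.

*Conclusion.* Equation (5) gives the band-edge slope of every planar Kerr lattice satisfying (A), and Theorem 2 turns its sign into a stability criterion. The quantum metric destabilizes the Townes soliton in shallow scalar lattices, but it stabilizes it in a weakly modulated Landau level. The positive slope conjecture of Ref. [4], which concerns scalar potentials and is not addressed here, therefore does not extend to magnetic lattices.

We have not treated $s=0$, or bands with several minima, which occur at fractional flux. The stable set contains all magnetic lattice translates of its members, and we do not determine where in the cell they are centered. The instability in Theorem 2(ii) is modulo phase and does not distinguish a change of width from a drift.

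**References**

[1] S. Peotta and P. Törmä, Nat. Commun. **6**, 8944 (2015).

[2] R. Y. Chiao, E. Garmire, and C. H. Townes, Phys. Rev. Lett. **13**, 479 (1964).

[3] N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973).

[4] B. Ilan and M. I. Weinstein, Multiscale Model. Simul. **8**, 1055 (2010).

[5] Z. Shi, J. Wang, Z. Chen, and J. Yang, Phys. Rev. A **78**, 063812 (2008).

[6] K. Sadri and M. C. Rechtsman, arXiv:2606.25064.

[7] V. I. Karpman, Phys. Rev. E **53**, R1336 (1996); G. Fibich, B. Ilan, and G. Papanicolaou, SIAM J. Appl. Math. **62**, 1437 (2002).

[8] H. Sakaguchi, B. Li, and B. A. Malomed, Phys. Rev. E **89**, 032920 (2014).

[9] H. Sakaguchi and B. A. Malomed, arXiv:0810.4207; Y. V. Kartashov and V. V. Konotop, arXiv:2007.07245.

[10] O. Ashfield *et al.*, arXiv:2609.21917.

[11] G. Arioli and A. Szulkin, Arch. Ration. Mech. Anal. **170**, 277 (2003).

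[12] P. Facchi *et al.*, Phys. Lett. A **374**, 4801 (2010).

[13] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983); SIAM J. Math. Anal. **16**, 472 (1985); M. K. Kwong, Arch. Ration. Mech. Anal. **105**, 243 (1989).

[14] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003), Secs. 3.6 and 3.7.

[15] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982); J. Shatah, Commun. Math. Phys. **91**, 313 (1983); S. Dovetta, E. Serra, and P. Tilli, Math. Ann. **385**, 1545 (2023).

[16] J. Shatah and W. Strauss, Commun. Math. Phys. **100**, 173 (1985); J. M. Gonçalves Ribeiro, Ann. Inst. H. Poincaré Phys. Théor. **54**, 403 (1991).

[17] A. A. Abrikosov, Sov. Phys. JETP **5**, 1174 (1957).

---

# Supplemental Material

## Section 1: The Envelope Equation and the Power

We write $f(v)=|v|^2v$ and $(v_1,v_2)=\operatorname{Re}\int\bar v_1v_2$. Primes denote real derivatives. Constants are independent of $h$ and of the choice of ground state.

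We use the following facts about $R$ [13].

- Up to translations and scalar multiples, it is the unique minimizer of $\|F\|_{H^1}^2/\|F\|_4^2$.
- The operator $1-\Delta-f'(R)$ has kernel $\operatorname{span}_{\mathbb R}\{iR,\partial_1R,\partial_2R\}$.
- The sharp inequality $\|F\|_4^4\le\frac2N\|F\|_2^2\|\nabla F\|_2^2$ holds.

The equation for $R$ and the Pohozaev identity give

$$
\int|\nabla R|^2=N,\quad\int R^4=2N,\quad\int(\Delta R)^2=(J-3)N,\quad\int R^2|\nabla R|^2=\tfrac13(J-2)N. \tag{S1}
$$

*Ground states.* Let $\mu(E)=\inf\langle v|H-E|v\rangle/\|v\|_4^2$, and let $v_n$ be a minimizing sequence with $\|v_n\|_4=1$. The diamagnetic and Sobolev inequalities, summed over cells, give $1\le C\sup_{\rm cells}\|v_n\|_{L^4(\rm cell)}^2$. After magnetic lattice translations, a subsequence therefore has a nonzero weak limit $v$.

With $\alpha=\|v\|_4^4$, the Brezis–Lieb lemma gives $\mu\ge\mu(\sqrt\alpha+\sqrt{1-\alpha})$. Hence $\alpha=1$ and the convergence is strong in $\mathcal X$. So ground states exist, and minimizing sequences are compact modulo translations. A ground state satisfies $\langle\psi|H-E|\psi\rangle=\|\psi\|_4^4=\mu^2$.

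*Bloch splitting.* We use $m^{1/2}\mathbf x$ as the spatial coordinate, still called $\mathbf x$. This multiplies all integrals by $\sqrt{\det m}$ and makes $\mathbf p$ the Bloch momentum. As in Refs. [4, 6], we separate the modes near the band edge from the rest.

Fix $\delta>0$ so small that the disc $|\mathbf p|\le5\delta$ lies inside the Brillouin zone, and that on $|\mathbf p|\le\delta$ the lowest Bloch function $u_{\mathbf p}$ is smooth and $E_0\asymp|\mathbf p|^2$. Let $\Pi$ project onto the lowest band with $|\mathbf p|\le\delta$. By (A), $H$ is bounded below by a positive constant on the range of $1-\Pi$.

Let $\Theta(\mathbf x,\mathbf X)$ be magnetically periodic in $\mathbf x$, with Fourier transform in $\mathbf X$ supported in $|h\mathbf k|\le5\delta$. Set $\mathcal Z\Theta(\mathbf x)=h\Theta(\mathbf x,h\mathbf x)$. This is the inverse Bloch transform. Hence $\|\mathcal Z\Theta\|_2^2=\int\langle|\Theta|^2\rangle d\mathbf X$, and $H$ acts on $\Theta$ as the fiber Hamiltonian $H(h\mathbf k)$. Pointwise, $f(\mathcal Z\Theta)=h^2\mathcal Zf(\Theta)$.

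For $F$ with Fourier support in $|h\mathbf k|\le\delta$, define $UF$ by $\widehat{UF}=u_{h\mathbf k}(\mathbf x)\hat F(\mathbf k)$. The adjoint $U^*$ multiplies by $\bar u_{h\mathbf k}$, averages over the cell, and cuts off at $|h\mathbf k|=\delta$. Write

$$
\psi=\psi_<+\zeta,\qquad\psi_<=\Pi\psi=c\,\mathcal ZUF,\qquad c=(2I)^{-1/2}.
$$

On $F$, the operator $H-E$ acts as $\frac12h^2\lambda_h(\mathbf k)$, where $\lambda_h=1+2h^{-2}E_0(h\mathbf k)$. We extend $\lambda_h$ by $1+k^2$ for $|h\mathbf k|>\delta$. Then $\lambda_h\asymp1+k^2$, and for all $\mathbf k$,

$$
\lambda_h=1+k^2+\tfrac h3T_{ijl}k_ik_jk_l+\tfrac{h^2}{12}Q_{ijln}k_ik_jk_lk_n+O(h^3k^5), \tag{S2}
$$

where $Q$ is the fourth derivative of $E_0$.

The map $U$ is bounded from $H^j(\mathbb R^2)$ to $H^j(\mathbb R^2;H^2(D))$ for each $j$. Sobolev embedding in both variables gives

$$
\|\psi_<\|_n\le Ch^{1-2/n}\|F\|_{H^1}\quad(n=4,6),\qquad\|\psi_<\|_\infty\le Ch\|F\|_{H^2}. \tag{S3}
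$$

*A priori bounds.* Use the Fourier truncation of $R$ as a trial envelope for an upper bound on $\mu$, and Eq. (S3) for a lower bound. This gives

$$
h^2/C\le\mu^2\le\tfrac12c^2h^2\,[2N+O(h)]. \tag{S4}
$$

For a ground state, it follows that $\|F\|_{H^1}\le C$ and $\|\zeta\|_{\mathcal X}\le Ch$. Then $\|(H-E)\psi\|_2=\|\psi\|_6^3\le Ch^2$. Projecting this bound and using the diamagnetic resolvent inequality, we get

$$
\|F\|_{H^2}\le C,\qquad\|\zeta\|_2+\|\zeta\|_\infty\le Ch^2,\qquad\|\psi\|_\infty\le Ch.
$$

Consequently $f(\psi)=c^3h^2\mathcal Zf(UF)+O_{L^2}(h^4)$, and

$$
\lambda_hF=I^{-1}U^*f(UF)+O_{L^2}(h^2).
$$

The first term on the right is bounded in $H^2$, since $H^2$ is an algebra. The error is also bounded in $H^2$, since it is supported in $|\mathbf k|\le\delta/h$. Therefore $\|F\|_{H^4}\le C$.

*The higher bands.* From now on, $u$, $u_i$, and $u_{ij}$ denote $u_{\mathbf p}$ and its derivatives at $\mathbf p=0$. Let $\chi$ be the reduced resolvent of $H(0)$ applied to $\rho u$, so that $K=\langle\rho\bar u\chi\rangle$.

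In the fiber $h\mathbf k$, the operator $(H-E)^{-1}(1-\Pi)$ differs from this reduced resolvent by $O(|h\mathbf k|+h^2)$ in norm. Since $UF=uF+O(h)$,

$$
\zeta=c^3h^2\,\mathcal Z[\chi f(F)]+O_{L^2}(h^3). \tag{S5}
$$

Next, $f(\psi)=f(\psi_<)+2|\psi_<|^2\zeta+\psi_<^2\bar\zeta+O_{L^2}(h^5)$. By Eq. (S5), the two middle terms equal

$$
c^5h^4\,\mathcal Z\big[(2\rho\chi+u^2\bar\chi)|F|^4F\big]+O_{L^2}(h^5).
$$

Since $\langle\bar u(2\rho\chi+u^2\bar\chi)\rangle=3K$, projection gives

$$
\lambda_hF=I^{-1}U^*f(UF)+\frac{3Kh^2}{2I^2}|F|^4F+O_{L^2}(h^3). \tag{S6}
$$

Apart from the error, this is the Euler–Lagrange equation of

$$
\tfrac12(F,\lambda_hF)-\frac1{4I}\int\langle|UF|^4\rangle-\frac{Kh^2}{4I^2}\int|F|^6. \tag{S7}
$$

Let $\mathcal S_h=\mathcal S_0+h\mathcal S_1+h^2\mathcal S_2$ be the Taylor polynomial of Eq. (S7), obtained from Eq. (S2) and

$$
UF=uF-ih\,u_i\partial_iF-\tfrac12h^2u_{ij}\partial_i\partial_jF+\cdots.
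$$

The $H^4$ bound controls the Taylor remainders and the cutoff. Thus Eq. (S6) becomes

$$
\lambda_hF=f(F)+hn_1(F)+h^2n_2(F)+O_{L^2}(h^3), \tag{S8}
$$

where $n_1$ and $n_2$ are polynomials with at most two derivatives in each monomial.

*The coefficients.* The first two functionals are $\mathcal S_0=\frac12\|F\|_{H^1}^2-\frac14\|F\|_4^4$ and

$$
\mathcal S_1=\tfrac16\big(F,\,iT_{ijk}\partial_i\partial_j\partial_kF\big)-\frac{I_i}{4I}\int|F|^2\operatorname{Im}(\bar F\partial_iF).
$$

Hence $\mathcal S_1(R)=0$ and $\mathcal S_1'(R)=iw$, with $w$ as in Eq. (3).

We need $\mathcal S_2$ only at $R$. Put $a_i=\bar uu_i$, $b_{ij}=\operatorname{Re}(\bar uu_{ij})$, and $c_{ij}=\operatorname{Re}(\bar u_iu_j)$. Then

$$
|UR|^2=\rho R^2+2h\operatorname{Im}a_i\,R\,\partial_iR+h^2\big(c_{ij}\partial_iR\,\partial_jR-b_{ij}R\,\partial_i\partial_jR\big)+\cdots.
$$

After an integration by parts, the $h^2$ coefficient of $\int\langle|UR|^4\rangle$ is

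$$
\big\langle4\operatorname{Im}a_i\operatorname{Im}a_j+2\rho c_{ij}+6\rho b_{ij}\big\rangle\int R^2\partial_iR\,\partial_jR .
$$

The momentum derivatives of $\rho$ are $\rho_i=2\operatorname{Re}a_i$ and $\rho_{ij}=2b_{ij}+2c_{ij}$. Also, $\rho c_{ij}=\operatorname{Re}(\bar a_ia_j)$. The average above therefore equals $\langle3\rho\rho_{ij}-\rho_i\rho_j\rangle$, whose trace is $\frac32\Delta_{\mathbf p}I-4\Gamma$. Radial symmetry and Eq. (S1) now give

$$
\frac{\mathcal S_2(R)}N=\frac{J-3}{64}\Delta_{\mathbf p}^2E_0-\frac{J-2}{24I}\Big(\tfrac32\Delta_{\mathbf p}I-4\Gamma\Big)-\frac{JK}{4I^2}.
$$

In terms of Eq. (5), this says

$$
\mathcal S_2(R)-\tfrac12NY=-\tfrac18Ns. \tag{S9}
$$

*Solving the envelope equation.* Construct $R_h=R+hR_1+h^2R_2$ with $\mathcal S_h'(R_h)=O(h^3)$, starting from $R_1=-iL_-^{-1}w$. The equation for $R_2$ is solvable. Indeed, $\mathcal S_h$ is invariant under translations and phase rotations, so the leading residual is orthogonal to $\ker\mathcal S_0''(R)$. Both correctors are smooth and decay exponentially.

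We claim that, after translating $F$ and rotating its phase,

$$
\|F-R_h\|_{H^1}=O(h^3). \tag{S10}
$$

Pairing Eq. (S8) with $F$ gives $\|F\|_{H^1}^2=\|F\|_4^4+O(h)$. Moreover, $\mu^2=\frac12c^2h^2[\|F\|_4^4+O(h)]$. By Eq. (S4), $F$ is asymptotically minimizing for the Townes quotient, and $\|F\|_4^4\to2N$. The compactness argument above then gives $F\to R$ in $H^1$ modulo symmetries. By the implicit function theorem, we may choose the center and phase so that $v=F-R_h$ is orthogonal to $\ker\mathcal S_0''(R)$.

The function $R_h$ also satisfies Eq. (S8). The maps $n_j$ are Lipschitz from $H^1$ to $H^{-1}$ on bounded subsets of $H^4$. By Eq. (S2), $\lambda_h^{-1}-(1+k^2)^{-1}$ is $O(h)$ as an operator from $L^2$ to $H^1$. Subtracting the two equations therefore gives

$$
\big\|v-(1-\Delta)^{-1}f'(R)v\big\|_{H^1}\le o(1)\|v\|_{H^1}+Ch^3.
$$

The operator on the left is Fredholm, so it is bounded below on a complement of its kernel. This proves Eq. (S10) and the stated shape of $\psi$.

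*The power.* Under $F\mapsto\tau F(\tau\mathbf X)$, the norm $\|F\|_2$ is unchanged. The functionals $\mathcal S_0-\frac12\|F\|_2^2$, $\mathcal S_1$, and $\mathcal S_2$ scale as $\tau^2$, $\tau^3$, and $\tau^4$. Since $R_h$ is stationary up to $O(h^3)$, differentiation at $\tau=1$ gives

$$
\|R_h\|_2^2=2\mathcal S_h(R_h)+h\mathcal S_1(R_h)+2h^2\mathcal S_2(R_h)+O(h^3).
$$

Here $\mathcal S_h(R_h)=\frac12N-\frac18Nsh^2+O(h^3)$ and $\mathcal S_1(R_h)=-hNY+O(h^2)$. Using Eq. (S9),

$$
\|R_h\|_2^2=N\big(1-\tfrac12sh^2\big)+O(h^3). \tag{S11}
$$

Finally, $\|\psi\|_2^2=c^2\|F\|_2^2+O(h^4)$. Undoing the change of coordinates proves Theorem 1. ∎

## Section 2: Stability and Instability

The evolution is locally well posed in $\mathcal X$, conserves $\mathcal H$ and $\mathcal P$, and continues while the $\mathcal X$ norm is bounded. This follows from the standard two-dimensional energy method [14]; the required Sobolev and Trudinger inequalities hold in $\mathcal X$ by the diamagnetic inequality.

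Let $S_E=\mathcal H-\frac12E\mathcal P$ be the action, and let $S_*(E)=\mu(E)^2/4$ be its ground-state value. The definition of $\mu$ gives

$$
\|v\|_4^2=\mu(E)\quad\Longrightarrow\quad S_E(v)\ge S_*(E), \tag{S12}
$$

with equality exactly at ground states.

*Negative slope.* We follow the variational approach of Ref. [15]. The function $\mu$ is concave, continuous, and strictly decreasing, and $\mu(0^-)=0$. Using a ground state $\psi$ at $E$ as a trial function at $E'$ gives

$$
S_*(E')\le\tfrac14\big[\mu(E)-(E'-E)\mathcal P(\psi)/\mu(E)\big]^2, \tag{S13}
$$

with equality at $E'=E$. Thus $S_*'=-\frac12\mathcal P(E)$ almost everywhere, where $\mathcal P(E)$ is the power of any ground state at $E$. Define

$$
e_P(E)=S_*(E)+\tfrac12EP=\tfrac12\int_E^0[\mathcal P(E')-P]\,dE'.
$$

Since $s<0$, Theorem 1 provides $E_-<0$ such that $\mathcal P(E)-\mathcal P_e\ge\frac12\mathcal P_esE>0$ on $[E_-,0)$. For small $P-\mathcal P_e>0$, we then have $e_P(E_-)>0$ and $e_P(0)=0$, while $e_P<0$ just below $0$. The minimum $e_*<0$ on $[E_-,0]$ is therefore attained on a compact set $\mathcal M\subset(E_-,0)$.

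Let $\mathcal G_P$ consist of all ground states with $E\in\mathcal M$. For such a state, the right side of Eq. (S13) plus $\frac12E'P$ has a local minimum at $E'=E$. Differentiation gives $\mathcal P(\psi)=P$, and Eq. (4) gives the stated asymptotics of $E$.

For $0<\|v\|_4^2\le\mu(E_-)$, define $E(v)$ by $\mu(E(v))=\|v\|_4^2$. By Eq. (S12),

$$
\mathcal H(v)\ge e_{\mathcal P(v)}(E(v)). \tag{S14}
$$

So the members of $\mathcal G_P$ are local minimizers at fixed power, with energy $e_*$.

Now let $v_n(t)$ be solutions whose initial distance to $\mathcal G_P$ tends to zero. Then $\mathcal H(v_n)\to e_*<0$ and $\mathcal P(v_n)\to P$. Since $e_P(E_-)>0$, Eq. (S14) prevents $\|v_n(t)\|_4^2$ from reaching $\mu(E_-)$ for large $n$. These solutions are therefore bounded in $\mathcal X$ and global.

For any times $t_n$, Eq. (S14) shows that a subsequence of $E(v_n(t_n))$ converges to some $E\in\mathcal M$. It follows that $\|v_n(t_n)\|_4^2\to\mu(E)$ and $S_E(v_n(t_n))\to S_*(E)$. Thus $v_n(t_n)$ is a minimizing sequence for $\mu(E)$, and a further subsequence converges to a ground state modulo translations. This proves Theorem 2(i).

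*Positive slope.* We first construct a direction that preserves the power and lowers the action. The function $\tau R_{\tau h}(\tau\mathbf X)$ is a critical point of $\mathcal S_h+\frac12(\tau^2-1)\|F\|_2^2$ up to $O(h^3)$. Let $\Xi$ be its $\tau$-derivative at $\tau=1$. Differentiating this equation and Eq. (S11) gives

$$
\mathcal S_h''(R_h)\Xi=-2R_h+O(h^3),\qquad(R_h,\Xi)=-\tfrac12Nsh^2+O(h^3).
$$

Truncate $\Xi$ to $|h\mathbf k|\le\delta$, which changes it by less than any power of $h$, and set

$$
\xi_<=c\,\mathcal ZU\Xi,\qquad\eta=(H-E)^{-1}(1-\Pi)f'(\psi_<)\xi_<,\qquad\xi_0=\xi_<+\eta.
$$

As in Eq. (S5), $\eta=c^3h^2\mathcal Z[\chi f'(F)\Xi]+O_{L^2}(h^3)$.

Expand $(S_E''(\psi)\xi_0,\xi_0)$. The terms containing neither $\eta$ nor $\zeta$ give $\frac12c^2h^2$ times the Hessian of the first two terms of Eq. (S7). The others give

$$
-\big(\eta,f'(\psi_<)\xi_<\big)-\big(\zeta,f''(\psi_<)[\xi_<,\xi_<]\big)+O(h^6)
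=-c^6h^4K\Big[\|f'(F)\Xi\|_2^2+\big(f(F),f''(F)[\Xi,\Xi]\big)\Big]+O(h^5).
$$

This is $\frac12c^2h^2$ times the Hessian of the third term of Eq. (S7). By Eq. (S10), we conclude that

$$
(S_E''(\psi)\xi_0,\xi_0)=\tfrac12c^2h^2\,[Nsh^2+O(h^3)].
$$

Put $\xi=\xi_0-\beta\psi$, where $\beta=(\psi,\xi_0)/\|\psi\|_2^2=-\frac12sh^2+O(h^3)$. We have $S_E''(\psi)\psi=-2f(\psi)$. Also $(f(\psi),\xi_0)=\frac12c^2h^2[N+O(h)]$, because $(R^3,R+\mathbf X\cdot\nabla R)=N$. Hence, for $s>0$ and small $h$,

$$
(\psi,\xi)=0,\qquad(f(\psi),\xi)\ne0,\qquad(S_E''(\psi)\xi,\xi)=\tfrac12c^2h^2\,[-Nsh^2+O(h^3)]<0. \tag{S15}
$$

So $\psi$ is not a local minimizer at fixed power.

Instability follows by the Lyapunov argument of Ref. [16]. Near the orbit of $\psi$, define

$$
\theta(v)=\arg\int\bar\psi v,\qquad\mathcal A(v)=(ie^{i\theta(v)}\xi,v),\qquad W=-i\mathcal A'.
$$

The functional $\mathcal A$ is bounded there and phase invariant. The field $W$ is smooth with values in $\mathcal X$, and $W(\psi)=\xi$. Along solutions, $d\mathcal A/dt=-(W,S_E')$.

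Let $v^\tau$ be the flow of $W$. By Eq. (S15), there is $\tau_0>0$ such that, for all $v$ near the orbit, $S_E(v^\tau)$ is strictly concave on $|\tau|\le\tau_0$, and $\|v^\tau\|_4^2=\mu(E)$ for some such $\tau$. Equation (S12) then gives

$$
S_*(E)-S_E(v)\le\tau_0\,\big|(W(v),S_E'(v))\big|.
$$

The initial data $\psi^\tau$, with small $\tau\ne0$, have action below $S_*(E)$. If such a solution stayed near the orbit, $|d\mathcal A/dt|$ would be bounded below by a positive constant for all time. This contradicts the boundedness of $\mathcal A$ and proves Theorem 2(ii). ∎

## Section 3: Evaluation for the Three Lattices

*Weak fields with zero flux.* Take $\langle\mathbf A\rangle=0$. At first order, the plane waves $\mathbf q$ and $\mathbf q+\mathbf G$ are coupled by $M_{\mathbf G}=V_{\mathbf G}-\mathbf A_{\mathbf G}\cdot\mathbf q$, where $\mathbf A_{\mathbf G}\cdot\mathbf G=0$. Analytic perturbation theory near $\mathbf q=0$ gives the Fourier coefficients and the energy

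$$
u_{\mathbf G}=\frac{-M_{\mathbf G}}{G^2/2+\mathbf G\cdot\mathbf q}+O(\epsilon^2),\qquad\rho_{\mathbf G}=\frac{-4M_{\mathbf G}/G^2}{1-4(\mathbf G\cdot\mathbf q)^2/G^4}+O(\epsilon^2),
$$

$$
E_0=\text{const}+\tfrac12q^2-\sum_{\mathbf G}\frac{2|M_{\mathbf G}|^2/G^2}{1-4(\mathbf G\cdot\mathbf q)^2/G^4}+O(\epsilon^3).
$$

Assumption (A) holds for small $\epsilon$. The shift of the minimum, $m-1$, $T_{ijk}$, and $I_i$ are all $O(\epsilon^2)$, so $Y=O(\epsilon^4)$.

At $\mathbf q=0$ we have $\nabla_{\mathbf q}u_{\mathbf G}=2\mathbf A_{\mathbf G}/G^2+4V_{\mathbf G}\mathbf G/G^4$, which gives $\operatorname{tr}g=g_V+g_A$. Using $I=1+\sum|\rho_{\mathbf G}|^2$, we find, up to $O(\epsilon^3)$,

$$
\Delta_{\mathbf p}^2E_0=-48g_V-16g_A,\qquad\Delta_{\mathbf p}I=16g_V+8g_A,\qquad\Gamma=4g_A,\qquad K=2g_V.
$$

Substitution into Eq. (5) yields Eq. (6).

*The Landau level.* At $V_0=0$, every fiber has a simple lowest eigenvalue, separated from the rest by the gap $B$. Its metric is $g_{ij}=\frac12\ell^2\delta_{ij}$. Its density is a rigidly translated Abrikosov lattice [17]. Up to the orientation of $\hat{\mathbf z}$,

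$$
\rho_{\mathbf q}(\mathbf x)=\sum_{\mathbf G=2\pi(j,l)/a}(-1)^{jl}\,e^{-\ell^2G^2/4}\,e^{i\mathbf G\cdot(\mathbf x-\ell^2\hat{\mathbf z}\times\mathbf q)} .
$$

Thus $I$ is independent of $\mathbf q$. It equals $\vartheta(1)$, where $\vartheta(t)=\sum_{\mathbf G}e^{-t\ell^2G^2/2}$.

For one flux quantum per cell, Poisson summation gives $\vartheta(t)=t^{-1}\vartheta(1/t)$. Hence $\vartheta'(1)=-\frac12\vartheta(1)$, and

$$
\langle|\nabla_{\mathbf q}\rho|^2\rangle=\ell^4\sum_{\mathbf G}G^2e^{-\ell^2G^2/2}=-2\ell^2\vartheta'(1)=I\ell^2=I\operatorname{tr}g. \tag{S16}
$$

For small $V_0$, the Bloch functions change by $O(V_0)$, and

$$
E_0=\text{const}-V_0e^{-\pi/2}(\cos q_xa+\cos q_ya)+O(V_0^2).
$$

Both statements hold uniformly in $\mathbf q$, together with their derivatives. So (A) holds, and $m=e^{\pi/2}/(V_0a^2)+O(1)$.

Each $\mathbf p$-derivative contributes a factor $m^{1/2}$. It follows that

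$$
\Delta_{\mathbf p}^2E_0=-2ma^2+O(1),\qquad\Gamma/I=m\ell^2+O(1),\qquad\Delta_{\mathbf p}I=O(1),\qquad K=O(1).
$$

Moreover, $T_{ijk}$ and $I_i$ are $O(V_0^{1/2})$, so $Y=O(V_0)$. This proves Eq. (7).

*The sinusoidal vector potential.* This Hamiltonian has the form (1), with $\mathbf A=A_0\cos(bx)\hat{\mathbf y}$ and $V=-\frac12|\mathbf A|^2$. Choose units with $b=1$ and any period in $y$. At $y$-momentum $q_y$, the fiber is

$$
\tfrac12(-i\partial_x+q_x)^2+\tfrac12q_y^2-z\cos x,\qquad z=A_0q_y.
$$

Its lowest eigenvalue is smallest at $q_x=0$. Let $\varphi$ be a normalized periodic function with Fourier coefficients $\varphi_n$. In each neighboring pair, single out the index farther from zero. Cauchy–Schwarz then gives

$$
\big|\langle|\varphi|^2\cos x\rangle\big|\le\sum_n|\varphi_n\varphi_{n+1}|\le\Big(2\sum_{n\ne0}|\varphi_n|^2\Big)^{1/2}\le\sqrt2\,\|\varphi'\|.
$$

The fiber is therefore bounded below by $\frac12q_y^2-z^2=\frac12(1-2A_0^2)q_y^2$. For $2A_0^2<1$, the energy $0$ is attained only at $\mathbf q=0$, by $u=1$.

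Perturbation theory in $\mathbf q$, at fixed $A_0$, gives

$$
E_0=\tfrac12q^2-z^2(1+4q_x^2)+\tfrac74z^4+O(q^6),\qquad\rho=1+4z\cos x+O(q^2),\qquad I=1+8z^2+O(q^3).
$$

This verifies (A). Since $g_{yy}=2A_0^2$, we have $z^2=\frac12\gamma p_y^2$. Therefore

$$
\Delta_{\mathbf p}^2E_0=-16\gamma+\tfrac{21}2\gamma^2,\qquad\Delta_{\mathbf p}I=8\gamma,\qquad\Gamma=4\gamma,\qquad K=Y=0.
$$

Substituting into Eq. (5) and restoring $b$ gives Eqs. (8) and (9).

## Section 4: Bounds on the Townes Moment

*Upper bound.* Apply the sharp inequality of Section 1 to $F=R^2$. With Eq. (S1), it gives $\int R^8\le\frac{16}3(J-2)N$. Cauchy–Schwarz gives $(JN)^2\le2N\int R^8$. Together these imply $(3J-8)(J-8)\le0$, so $J\le8$.

*Lower bound.* Put $\kappa(r)=-R'/(rR)>0$. The equation for $R$ becomes

$$
1-R^2=r^2\kappa^2-2\kappa-r\kappa'. \tag{S17}
$$

Differentiating it shows that $\omega=r^3R^2\kappa'$ satisfies

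$$
\omega'=2r^3R^2\kappa\,(\kappa-R^2),\qquad\omega(0)=\omega(\infty)=0.
$$

Suppose that $\omega>0$ on a maximal interval. There $\kappa-R^2$ is strictly increasing, so $\omega'$ cannot pass from positive to negative values. This is impossible for a positive function that vanishes at both ends. Hence $\omega\le0$. Also $\omega\not\equiv0$, since $R$ is not a Gaussian.

Finally, use Eqs. (S1) and (S17), and integrate by parts with $(r^4R^2)'=2r^3R^2(2-r^2\kappa)$. The result is

$$
\tfrac13(5-J)N=\int(1-R^2)|\nabla R|^2=\pi\int_0^\infty r\kappa^2\omega\,dr<0.
$$

Thus $J>5$. ∎
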